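\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}\newcommand{\fs}{\mathfrak s}
\newcommand{\cO}{\mathcal O}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\Ad}{Ad}
\begin{document}
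\title{Associated varieties and Vogan duality determine Harish-Chandra cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for real classical and exceptional groups, a Harish-Chandra cell
with integral infinitesimal character is determined by two real nilpotent
orbits: any component of its associated variety, and any component of the
associated variety of its Vogan dual. This extends theorems of Kostant,
Barbasch--Vogan and McGovern. When the relevant Lusztig family has one element,
all pairs of orbits occur, and we obtain a classification of the irreducible
representations. For classical groups we deduce that all components of an
associated cycle have the same multiplicity.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected complex reductive group with Weyl group $W$, and let
$\theta$ be the Cartan involution of a real form of $G$. Put $K=G^\theta$ and
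$\g=\mathfrak k\oplus\fs$. All infinitesimal characters in this paper are
\textbf{regular and integral}.

Let $\pi$ be an irreducible $(\g,K)$-module. The variety of its annihilator
$\Ann\pi$ is the closure of a special nilpotent orbit $\cO(\pi)$. By a
\emph{real form} of a nilpotent orbit $\cO$ we mean a $K$-orbit in $\cO\cap\fs$.
We write $\AV(\pi)$ for the set of real forms of $\cO(\pi)$ contained in the
associated variety of $\pi$. Their closures are the top-dimensional components of
that variety \cite{Vog91}, and by \cite{SV00} they correspond to the real
orbits in the wave front cycle.

Two irreducible modules with the same infinitesimal character belong to the same
\emph{cell} if each is a subquotient of the tensor product of the other with a
finite-dimensional representation of the adjoint group. The set $\AV(\pi)$
depends only on the cell of $\pi$.

Gourevitch and Sahi \cite{GS15} showed that the associated variety governs the
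degenerate Whittaker functionals of $\pi$, and that for some groups it can be
recovered from them. Here we study how much of $\pi$ itself can be recovered
from the associated variety. For the principal orbit this is answered by the
theory of Whittaker models \cite{Kos78}: a block has at most one large
representation that is generic for a given Whittaker datum. Barbasch and Vogan
\cite{BV83} proved that for $U(p,q)$ the associated variety determines the cell,
and that together with the annihilator it determines $\pi$. McGovern proved that
it determines the cell for $Sp(p,q)$ and $SO^*(2n)$, see \cite{McG98,McG21}.
Such statements fail for other groups. For instance, a nilpotent orbit has one
real form in $GL_n(\R)$, but may carry many cells. We show that the missing
invariant is a nilpotent orbit for the Langlands dual group $G^\vee$.

We use Vogan duality \cite{Vog82} in the form given in \cite{ABV92,AdC09}. Fix
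dual inner classes for $G$ and $G^\vee$, and central elements $z\in G$,
$z^\vee\in G^\vee$. Let $\Pi$ be the set of irreducible modules of all strong
real forms of $G$ with square $z$, having a fixed infinitesimal character
$\lambda$ with $\exp(2\pi i\lambda)=z^\vee$. Define $\Pi^\vee$ by exchanging the
roles of the two groups. Vogan duality is a bijection $\pi\mapsto\pi^\vee$ from
$\Pi$ to $\Pi^\vee$. It takes a cell $\cC$ with orbit $\cO$ to a cell $\cC^\vee$
with the dual special orbit $\cO^\vee$. Let $X(\cO)$ be the set of real forms of
$\cO$ in all these strong real forms, and define $X(\cO^\vee)$ likewise. Each
cell gives a rectangle
\[
\AV(\cC)\times\AV(\cC^\vee)\subset X(\cO)\times X(\cO^\vee).
\]
We say that $\cC$ \emph{lies over} $(x,y)$ if $(x,y)$ belongs to this rectangle.

\subsection{Main results}
We call $G$ \emph{classical} if it is of type $A$, or is $SO_n(\C)$ or
$Sp_{2n}(\C)$.

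\begin{introthm}\label{thm:A}
Let $G$ be classical, or simple of exceptional type. Then at most one cell lies
over any $(x,y)\in X(\cO)\times X(\cO^\vee)$. Thus a cell $\cC$ is determined by
any one element of $\AV(\cC)$ and any one element of $\AV(\cC^\vee)$.
\end{introthm}

Vogan \cite[Proposition 8.3]{Vog82} showed that $\pi$ is determined by the
supports of $\pi$ and $\pi^\vee$ in the two flag varieties. Theorem \ref{thm:A}
is a microlocal counterpart of this fact.

Let $\cF(\cO)$ be the Lusztig family of representations of $W$ attached to $\cO$.
When it has one element, the rectangles tile the whole product and we can
recover individual representations.

\begin{introthm}\label{thm:B}
Let $G$ be any connected reductive group, and suppose that $|\cF(\cO)|=1$. Let
$I$ be a primitive ideal with infinitesimal character $\lambda$ and variety
$\overline\cO$, and let $x\in X(\cO)$, $y\in X(\cO^\vee)$. Then there is exactly
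one $\pi\in\Pi$ with
\[
\Ann\pi=I,\qquad x\in\AV(\pi),\qquad y\in\AV(\pi^\vee).
\]
\end{introthm}

For $U(p,q)$ the dual form is $GL_n(\R)$, so $y$ is unique and Theorem
\ref{thm:B} gives back the uniqueness theorem of \cite{BV83}. For another
example take the principal orbit of $SL_2(\R)$. There are two choices $x_\pm$ of
$x$, and $y$ is the zero orbit of $SO(2,1)$ or of $SO(3)$. The first choice of
$y$ gives the two discrete series. The second gives the irreducible principal
series, which lies over both $x_+$ and $x_-$.

For larger families not every pair $(x,y)$ occurs. Proposition \ref{prop:red}
decides recursively which pairs do. The recursion does not apply to the orbits
$G_2(a_1)$, $F_4(a_3)$, $E_8(a_7)$. For these we show that a cell has an
irreducible associated variety and is determined by it.

The proof also gives a result whose statement does not involve duality.

\begin{introthm}\label{thm:C}
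Let $\pi\in\Pi$, and suppose that $G$ is classical or that $|\cF(\cO(\pi))|=1$.
Then all elements of $\AV(\pi)$ have the same multiplicity in the associated
cycle of $\pi$. Equivalently, all nonzero coefficients of the wave front cycle
are equal.
\end{introthm}

\begin{remark*}
Theorem \ref{thm:A} omits the other isogeny classes in types $B$, $C$, $D$, such
as the spin groups. For them we prove only the bound in Theorem
\ref{thm:bound}. Non-integral infinitesimal characters are not treated.
\end{remark*}

An algorithm for the associated variety of a given module is in \cite{AV21}.
Cells of classical groups are studied combinatorially in \cite{McG98,BMSZ}. Real
forms of $\cO^\vee$ are used in \cite[Chapter 27]{ABV92} and \cite{BT} to
construct unipotent Arthur packets and stable characters.

\subsection{Structure of the paper}
In section \ref{sec:prel} we use the characteristic cycles of $\pi$ and
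$\pi^\vee$ to attach a non-negative matrix $t(x,y)$ to each pair $(x,y)$. Every
cell over $(x,y)$ contributes a definite amount to every nonzero entry. It is
therefore enough to find one small nonzero entry.

In section \ref{sec:red} we compute entries of $t(x,y)$ on a Levi subgroup,
provided $\cO^\vee$ is not distinguished. We may use this reduction on either
side of the duality. This is modelled on Lusztig's construction of families by
induction and tensoring with the sign character \cite{Lus84}. The two lemmas
behind it are variants of the fixed point formula of \cite[Chapter 25]{ABV92} and
of Barbasch's formula for induced wave front cycles \cite{Bar00}.

In section \ref{sec:class} we prove Theorems \ref{thm:B} and \ref{thm:C}, and
Theorem \ref{thm:A} for classical groups. Section \ref{sec:exc} treats the
exceptional groups. For the three orbits that admit no reduction we use the
degenerate Whittaker functionals of \cite{GS15}.

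\section{Preliminaries}\label{sec:prel}

\subsection{Dual systems}
We isolate the properties of Vogan duality that pass to Levi subgroups. Let $\g$
be semisimple, with adjoint group $G_{ad}$ and flag variety $\cB$. We identify
$\g^*$ with $\g$. A \emph{system} consists of the following data:
\begin{itemize}
\item finitely many involutions $\theta_i$ of $\g$ in one inner class;
\item reductive groups $K_i$, with morphisms $K_i\to G_{ad}^{\theta_i}$ having
open image;
\item a finite set $\Pi$ of simple perverse sheaves on $\cB$, each equivariant
for one of the $K_i$.
\end{itemize}
We usually suppress the index $i$. Each $\pi\in\Pi$ is the intermediate
extension of a shifted local system on a $K$-orbit $Q_\pi$. Let $\Delta_\pi$ be
the corresponding extension by zero. We require that the $\pi$ and the
$\Delta_\pi$ span the same subspace $\cK$ of the Grothendieck group with real
coefficients, and that $\cK$ be stable under coherent continuation. Here a
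simple reflection $s$ acts by $1+p_s^*p_{s*}[1]$, where $p_s$ is the
corresponding $\mathbb P^1$-fibration of $\cB$.

A $K$-orbit $Q\subset\cB$ determines an involution $\theta_Q$ of the abstract
Cartan subalgebra. Systems for $\g$ and $\g^\vee$ in dual inner classes are
\emph{dual} if we are given a bijection $\pi\mapsto\pi^\vee$, signs
$\epsilon(\pi)$, and a pairing of $\cK$ with $\cK^\vee$, such that:
\begin{enumerate}[(D1)]
\item $\pi\mapsto(Q_\pi,Q_{\pi^\vee})$ is a bijection onto the set of pairs of
orbits $(Q,Q^\vee)$ with $\theta_{Q^\vee}=-\theta_Q^t$;
\item $\langle\pi,\pi'^\vee\rangle=\langle\Delta_\pi,\Delta_{\pi'^\vee}\rangle
=\epsilon(\pi)\delta_{\pi\pi'}$;
\item $\langle wa,wb\rangle=\sgn(w)\langle a,b\rangle$ for $w\in W$.
\end{enumerate}

\begin{thm}[{\cite{Vog82}, \cite[Theorem 1.24 and Chapter 17]{ABV92},
\cite{AdC09}}]
The sets $\Pi$ and $\Pi^\vee$ of the introduction are dual systems.
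\end{thm}

Here modules become perverse sheaves by localization \cite{BB81}, followed by a
twist by a line bundle. The twist may replace $K$ by a finite cover. Conversely,
we regard the members of any system as Harish-Chandra modules with trivial
infinitesimal character. From now on we fix a pair of dual systems.

\subsection{Characteristic cycles}\label{sub:cc}
For $e$ in a nilpotent orbit $\cO$, let $\cB_e$ be the Springer fiber and let
$A(e)=\pi_0(G_{ad}^e)$. Let $H(e)$ be the top homology of $\cB_e$. It is a
representation of $W\times A(e)$, with a basis given by the components of
$\cB_e$. For $c\in H(e)$ we write $c(C)$ for the coefficient of a component $C$,
and $\bar c$ for the average of $c$ over $A(e)$. The Springer representation
$\sigma_\cO=H(e)^{A(e)}$ is irreducible and occurs once in $H(e)$. Our
normalization is $\sigma_{0}=\sgn$. The map $H(e)\to H_*(\cB)$ is
$A(e)$-invariant and injective on $\sigma_\cO$. Hence $\bar c$ is determined by
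the homology class of $c$ in $\cB$.

Let $\mu:T^*\cB\to\g$ be the moment map. The associated variety of $\pi$ is the
image under $\mu$ of its singular support $SS(\pi)$ \cite{BoB85}. Let
$\cK_{\le\cO}$ be the span of the $\pi$ with $\cO(\pi)\subset\overline\cO$. Let
$\cK_\cO$ be its quotient by the span of those with $\cO(\pi)\ne\cO$. For a real
form $x=Ke$ of $\cO$ we have $\mu^{-1}(x)=K\times_{K^e}\cB_e$. Taking the part of
the characteristic cycle that lies over $x$ gives a map
\[
c_x:\cK_\cO\to H(e),
\]
which is $W$-equivariant \cite{Tan85}. We set $c_x(\pi)=0$ if $x$ and $\pi$
belong to different indices $i$. The cycle $c_x(\pi)$ is effective, integral and
$K^e$-invariant, and it is nonzero exactly when $x\in\AV(\pi)$. By
\cite{Cha93}, see also \cite{SV00}, the multiplicity of $x$ in the associated
cycle is the integral of $e^\lambda\in H^*(\cB)$ over $c_x(\pi)$. In particular
it depends only on $\lambda$ and $\bar c_x(\pi)$.

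For special $\cO$, Lusztig's quotient $\bar A(e)$ is the quotient of $A(e)$ that
acts faithfully on the sum of the isotypic components of $H(e)$ belonging to
$\cF(\cO)$. Let $A_x\subset A(e)$ be the image of $K^e$. Let $\kappa(x)$ be the
index in $\bar A(e)$ of the image of $A_x$.

\subsection{Cells}
A cell $\cC$ is a strongly connected component of the $W$-graph of $\cK$. It is
a basis of a subquotient $V_\cC$ of $\cK$. The next lemma collects facts that go
back to \cite{BV83,Vog82,Cas86}.

\begin{lemma}\label{lem:cell}
Let $\cO$ be special and put $\sigma=\sigma_\cO$. Let $I$ run over the primitive
ideals with trivial infinitesimal character and variety $\overline\cO$. Let
$\cC$ be a cell with orbit $\cO$.
\begin{enumerate}[(a)]
\item Every $W$-module $E$ with constituents in $\cF(\cO)$ has a functorial
decomposition $E=\bigoplus E_I$ as a vector space, and $\dim\sigma_I=1$. There is
a bijection $I\mapsto I^\vee$ with $(E^*\otimes\sgn)_{I^\vee}=(E_I)^*$.
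\item The constituents of $V_\cC$ lie in $\cF(\cO)$, and $(V_\cC)_I$ is spanned by
the $\pi\in\cC$ with $\Ann\pi=I$.
\item The representation $\sigma$ occurs once in $V_\cC$, and this copy contains
a vector with all coordinates positive.
\item $\cK_\cO$ is the direct sum of the $V_\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
The simple Harish-Chandra bimodules give a Kazhdan--Lusztig basis $b_w$ of
$\R[W]$. It acts on $\cK$ by derived tensor product. Let $I_w$ be the left
annihilator of the bimodule. Then $I_w$ annihilates every constituent of
$b_w\pi$, and likewise every constituent of $b_wb_{w'}$.

(a) Put $E_I=\sum_{I_w=I}b_wE$. These subspaces span $E$. If $E$ is the two-sided
cell module of $\cO$, then $E_I$ lies in the span of the $b_w$ with $I_w=I$. So
it equals that span, and the sum is direct. Every member of $\cF(\cO)$ is a
summand of this module, so the sum is always direct. Each one-sided cell module
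contains $\sigma$ once \cite{Lus84}, whence $\dim\sigma_I=1$. The last assertion
can also be checked on the two-sided cell module. There it is the duality of
cells given by multiplication by the longest element \cite{KL79}.

(b) If the variety of $I_w$ does not contain $\cO$, then $b_wV_\cC=0$. Hence the
family of any constituent of $V_\cC$ is attached to an orbit $\ge\cO$. The
opposite inequality is proved in \cite{BV83,Cas86}; see also \cite{BMSZ}. The
description of $(V_\cC)_I$ now follows as in (a).

(c) Let $a\in\R[W]$ be the sum of the classes of the indecomposable projective
functors. It acts on $V_\cC$ by a matrix with positive entries. By (b) and
\cite[\S6.3 and \S9]{KM16}, its Perron--Frobenius eigenvalue occurs in $\sigma$.
This eigenvalue is simple and has a positive eigenvector.

(d) By (c), all cells with orbit $\cO$ have the same Perron--Frobenius eigenvalue
$r$. Since $\cK_\cO$ is a semisimple $W$-module, $a$ has no nontrivial Jordan
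block for $r$ on it. If (d) failed, two cells would span a subquotient on which
$a$ is block triangular, with a nonzero non-negative off-diagonal block. Such a
matrix has a nontrivial Jordan block for $r$.
\end{proof}

By (D2) and (D3), $\cC^\vee$ is a cell and $V_{\cC^\vee}=V_\cC^*\otimes\sgn$. So
the lemma gives $\cO(\pi^\vee)=\cO(\pi)^\vee$ and $\Ann\pi^\vee=(\Ann\pi)^\vee$.

We have $\sigma_\cO\otimes\sgn\cong\sigma_{\cO^\vee}$ unless, in some simple
factor, $\cO$ is $A_4+A_1$ in $E_7$, or $A_4+A_1$ or $E_6(a_1)+A_1$ in $E_8$
\cite[Chapter 13]{Car85}. In the excluded cases we call $\cO$ \emph{anomalous}.

\subsection{The matrix $t(x,y)$}
For real forms $x\ni e$ of $\cO$ and $y\ni e^\vee$ of $\cO^\vee$, define
\[
t_\cC(x,y)=\sum_{\pi\in\cC}\bar c_x(\pi)\otimes c_y(\pi^\vee),\qquad
t(x,y)=\sum_{\cC}t_\cC(x,y),
\]
where $\cC$ runs over the cells with orbit $\cO$. These are non-negative matrices
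indexed by the components of $\cB_e$ and of $\cB^\vee_{e^\vee}$. The matrix
$t_\cC(x,y)$ is nonzero exactly when $\cC$ lies over $(x,y)$. Let $n(x,y)$ be the
number of such cells. Let $\tau(x,y)$ be the least nonzero entry of $t(x,y)$, or
$0$ if there is none.

\begin{lemma}\label{lem:t}
\begin{enumerate}[(a)]
\item The entries of $\kappa(x)t(x,y)$ are integers, and
$n(x,y)\le\kappa(x)\tau(x,y)$.
\item Suppose that $\cO$ is not anomalous. Then all $t(x,y)$ are multiples of one
element of $\sigma_\cO\otimes\sigma_{\cO^\vee}$, and $\tau(x,y)=\tau(y,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC$ lie over $(x,y)$. By Lemma \ref{lem:cell}, if $\Ann\pi=I$ then
$\bar c_x(\pi)=d(\pi)g_I$, where $d(\pi)>0$ and $g_I$ is a fixed effective
generator of $(\sigma_\cO)_I$. Define $g_{I^\vee}$ in the same way. Then
\begin{equation}\label{=t}
t_\cC(x,y)=\sum_I g_I\otimes c_y\Big(\sum_{\Ann\pi=I}d(\pi)\pi^\vee\Big).
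\end{equation}

(a) Consider the $I^\vee$-component of a positive vector in
$\sigma_{\cO^\vee}\subset V_{\cC^\vee}$. It is a positive combination of all the
$\pi^\vee$ with $\Ann\pi=I$, and $c_y$ maps it to a positive multiple of
$g_{I^\vee}$. So $t_\cC(x,y)$ has the same support as
$\sum g_I\otimes g_{I^\vee}$, which does not depend on $\cC$. By Lemma
\ref{lem:cell}(b), the $A(e)$-orbit of $c_x(\pi)$ has cardinality dividing
$\kappa(x)$. Hence $\kappa(x)t_\cC(x,y)$ is integral. Every cell over $(x,y)$
therefore contributes at least $1/\kappa(x)$ to every nonzero entry of $t(x,y)$.

(b) The transpose of $\bar c_x$ embeds
$\sigma_\cO^*\otimes\sgn\cong\sigma_{\cO^\vee}$ in $V_{\cC^\vee}$. It sends the
basis dual to $\{g_I\}$ to the vectors
\[
u_I=\sum_{\Ann\pi=I}\epsilon(\pi)d(\pi)\pi^\vee .
\]
They have disjoint supports, and their span contains a positive vector. So
$\epsilon$ is constant on each support, and the inner sum in \eqref{=t} is
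$\pm u_I$. By Schur's lemma $c_y(u_I)=m\,a_Ig_{I^\vee}$, where $m$ is independent
of $I$, and $a_I$ is independent of $\cC,x,y$. Thus
$t_\cC(x,y)=|m|\sum|a_I|\,g_I\otimes g_{I^\vee}$. In particular $t(x,y)$ is
$A(e^\vee)$-invariant. It therefore equals
$\sum\bar c_x(\pi)\otimes\bar c_y(\pi^\vee)$, which is symmetric in the two
systems.
\end{proof}

\section{Reduction to a Levi subgroup}\label{sec:red}

Fix $x\ni e$ and $y\ni e^\vee$. Include $e$ in an $\mathfrak{sl}_2$-triple
$(e,h,f)$ with $\theta h=h$ and $\theta f=-f$. Let $R\subset G_{ad}$ be its
centralizer, a $\theta$-stable reductive group with $\pi_0(R)=A(e)$. Define
$R^\vee$ in the same way.

Suppose that $\cO^\vee$ is not distinguished. Then $R^\vee$ has a nontrivial
$\theta$-stable torus. So there is a nontrivial cocharacter $\gamma$ of $R^\vee$
with $\theta\gamma=\gamma$ or $\theta\gamma=\gamma^{-1}$. We call such a $\gamma$
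\emph{pure}. It defines a parabolic subalgebra $\fp^\vee=\fl^\vee+\fu^\vee$ with
$e^\vee\in\fl^\vee$. This parabolic is either $\theta$-stable or
\emph{$\theta$-split}, that is, opposite to $\theta\fp^\vee$. Let $J$ be its type.

We consider parabolics of type $J$ on both sides. On the side of $\g^\vee$ we
take those of the same kind as $\fp^\vee$, and on the side of $\g$ those of the
other kind. The $\theta$-stable parabolics form a union of closed $K$-orbits. The
$\theta$-split ones, if there are any, form an affine open $K$-orbit. Let
$\cB_J\subset\cB$ be the preimage of this set of parabolics. Equivariant sheaves
on $\cB_J$ amount to $K_L$-equivariant sheaves on the flag varieties $\cB_L$,
with one $\theta$-stable Levi subgroup $L$ for each $K$-orbit of parabolics.

The $\pi$ with $Q_\pi\subset\cB_J$ thus give a system $\Pi_L$ for $[\fl,\fl]$.
Extension by zero and restriction give $W_L$-equivariant maps
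$\ind:\cK_L\to\cK$ and $\res:\cK\to\cK_L$, normalized to take standard objects
to standard objects or zero. The inclusion of $\cB_J$ is affine, so $\ind\rho$
is effective for $\rho\in\Pi_L$.

\begin{lemma}\label{lem:levi}
The systems $\Pi_L$ and $\Pi_L^\vee$ are dual, and
$[\ind\rho:\pi]=\big|[\res\pi^\vee:\rho^\vee]\big|$.
\end{lemma}

\begin{proof}
An orbit $Q$ lies over the $\theta$-stable parabolics if and only if $\theta_Q$
preserves the set of roots of $\fu$. It lies over the $\theta$-split ones if and
only if $\theta_Q$ takes this set to its negative. So the bijection restricts,
and (D1) holds for $L$. Define the pairing for $L$ on standard objects by (D2).
Then $\ind$ on either side is adjoint to $\res$ on the other, and (D3) follows.
On the closed side $\ind$ takes each simple object to the corresponding simple
object. On the open side $\res$ does the same, or gives zero. This proves (D2)
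for simple objects. The formula follows by adjointness.
\end{proof}

Let $\cO_L^\vee$ be the $L^\vee$-orbit of $e^\vee$, and let $y_L$ be its real form
containing $e^\vee$. Orbit duality exchanges saturation and induction
\cite[Appendix]{BV85}. So $\cO$ is induced from the dual $\cO_L$ of $\cO_L^\vee$.
We shall use the standard fact that the $L^\vee$-orbits in $\cO^\vee\cap\fl^\vee$
are open and closed in it. It implies that $\cO_L^\vee$ is special. Indeed, the
double dual of $\cO_L^\vee$ has $\cO_L^\vee$ in its closure, and its saturation
has dual $\cO$, hence lies in $\overline{\cO^\vee}$.

Let $F$ be the set of parabolics $\fp\subset\g$ of type $J$ which contain $e$ and
for which the image $\bar e$ of $e$ in $\fp/\fu$ lies in $\cO_L$. It is finite,
$A(e)$ acts transitively on it, and $\dim\cB_e=\dim\cB_{L,\bar e}$ \cite{LS79}.
Each $\fp\in F$ gives an embedding $j_\fp:\cB_{L,\bar e}\to\cB_e$. These
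embeddings have disjoint images and take components to components.

The next two lemmas are proved in \S\ref{sub:res} and \S\ref{sub:ind}.

\begin{lemma}\label{lem:res}
For each component $C_L^\vee$ of $\cB^\vee_{L,e^\vee}$ there is a component
$C^\vee$ of $\cB^\vee_{e^\vee}$ such that, whenever $\cO(\pi)=\cO$,
\[
c_y(\pi^\vee)(C^\vee)=\sum_{\cO(\rho)=\cO_L}[\ind\rho:\pi]\;
c_{y_L}(\rho^\vee)(C_L^\vee).
\]
\end{lemma}

\begin{lemma}\label{lem:ind}
There is an involution $\iota$ of $F$ with $\iota(rv)=\theta(r)\iota(v)$ for
$r\in R$, and for each $v\in F^\iota$ there is a real form $x_v$ of $\cO_L$, with
the following property. If $\cO(\rho)=\cO_L$, then $\ind\rho\in\cK_{\le\cO}$ and
\[
\bar c_x(\ind\rho)=\frac1{|F|}\sum_{\fp\in F}\ \sum_{v\in F^\iota}
j_{\fp}\,\bar c_{x_v}(\rho).
\]
\end{lemma}

They give our main tool.

\begin{prop}\label{prop:red}
\begin{enumerate}[(a)]
\item Some cell lies over $(x,y)$ if and only if, for some $v\in F^\iota$, a cell
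of $\Pi_L$ lies over $(x_v,y_L)$.
\item If $\cO_L$ is not anomalous, then
$\tau(x,y)\le\frac1{|F|}\sum_{v\in F^\iota}\tau(x_v,y_L)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C=j_\fp C_L$, where $C_L$ is a component of $\cB_{L,\bar e}$. Multiply the
identity of Lemma \ref{lem:res} by $\bar c_x(\pi)(C)$, sum over $\pi$, and apply
Lemma \ref{lem:ind}. We get
\begin{equation}\label{=red}
t(x,y)(C,C^\vee)=\frac1{|F|}\sum_{v\in F^\iota}t(x_v,y_L)(C_L,C_L^\vee).
\end{equation}
This proves the ``if'' part of (a).

Conversely, let $\cC$ lie over $(x,y)$. Since $c_y(V_{\cC^\vee})$ contains
$\sigma_{\cO^\vee}$, some $\pi\in\cC$ has $c_y(\pi^\vee)(C^\vee)>0$. By Lemma
\ref{lem:res}, $\pi$ occurs in $\ind\rho$ for some $\rho$ with
$y_L\in\AV(\rho^\vee)$. Then $\bar c_x(\ind\rho)\ne0$, so some $x_v$ lies in
$\AV(\rho)$.

For (b) we may assume that $t(x,y)\neq0$. By Lemma \ref{lem:t}(b) the matrices
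$t(x_v,y_L)$ are proportional, and by (a) one of them is nonzero. Evaluate
\eqref{=red} at the position of its least nonzero entry.
\end{proof}

We also need some information on $|F|$.

\begin{lemma}\label{lem:deg}
\begin{enumerate}[(a)]
\item If $|\cF(\cO)|=1$, then $|F|=1$ and $|\cF(\cO_L)|=1$.
\item Suppose that $H(e)\cong H(e^\vee)\otimes\sgn$ as $W$-modules, and that
$\cO_L$ is not anomalous. Then $|F|$ is at least the index in $A(e^\vee)$ of the
image of the component group $A_{L^\vee}(e^\vee)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following result of \cite{BM83}, valid for any nilpotent $e$ and any
nilpotent $L$-orbit $\cO_L$. The multiplicity of $\sigma_{\cO_L}$ in
$H(e)|_{W_L}$ is the number of components of dimension
$\dim\cB_e-\dim\cB_{L,\bar e}$ of the variety $\{\fp\ni e:\bar e\in\cO_L\}$. In
our situation this number is $|F|$.

(a) We use the invariants $a\le b$ and the truncated induction of
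\cite[Chapter 4]{Lus84}. Let $E$ be a constituent of $H(e)$ that contains
$\sigma_{\cO_L}$. Then
\[
a(\sigma_{\cO_L})\le a(E)\le\dim\cB_e=a(\sigma_{\cO_L}),
\]
where the second inequality is in \cite[\S10]{Lus92}. Hence $E\in\cF(\cO)$, and so
$E=\sigma_\cO$. This representation contains $\sigma_{\cO_L}$ once, so $|F|=1$.
The truncated induction of any $E_L\in\cF(\cO_L)$ is nonzero and has constituents
in $\cF(\cO)$. So $E_L$ occurs in $\sigma_\cO$. Then
$b(E_L)\le b(\sigma_\cO)=a(E_L)$, and $E_L$ is special.

(b) By the hypotheses, $|F|$ is the multiplicity of $\sigma_{\cO_L^\vee}$ in
$H(e^\vee)$. The orbit of $\fp^\vee$ under the centralizer of $e^\vee$ has the
required dimension, by \eqref{=chart} below. Its number of components is the
stated index.
\end{proof}

\subsection{Proof of Lemma \ref{lem:res}}\label{sub:res}
We work entirely on the dual side, omit the superscript $\vee$, and write $M$ for
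$\pi^\vee$. By Lemma \ref{lem:levi} we must show that
\begin{equation}\label{=res}
c_y(M)(C)=\sum_{\cO(N)=\cO_L}\big|[\res M:N]\big|\;c_{y_L}(N)(C_L).
\end{equation}

Let $\cB_L$ be the set of Borel subalgebras of $\fp$, and let $\bar\fu$ be the
opposite nilradical. The map $(u,\fb)\mapsto\exp(u)\fb$ identifies
$\bar\fu\times\cB_L$ with an open subset of $\cB$. Since
$\fp\cap(e+\bar\fu)=\{e\}$, we have
\begin{equation}\label{=chart}
\cB_e\cap(\bar\fu\times\cB_L)=\bar\fu^e\times\cB_{L,e}.
\end{equation}
Let $C$ be the closure of $\bar\fu^e\times C_L$. Take a general point
$\fb\in C_L$ and put $p=(\fb,e)\in T^*\cB$. By \eqref{=chart}, the Lagrangians
$\Lambda=\mu^{-1}(y)$ and $\Lambda_L=\mu_L^{-1}(y_L)$ are smooth at $p$. Near $p$
we have $SS(M)\subset\Lambda$, with multiplicity $m=c_y(M)(C)$.

Suppose first that $\fp$ is $\theta$-split. Then $\cB_J=K\times_{K_L}\cB_L$ is
open, $\res M$ is simple or zero, and over $\cB_J$ we have
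$CC(M)=K\times_{K_L}CC(\res M)$. So $\res M$ has multiplicity $m$ along
$\Lambda_L$ at $p$, and its associated variety lies in $\overline\cO\cap\fl$. If
that variety contains $e$, then $\cO(\res M)=\cO_L$, because $\cO_L$ is open in
$\overline\cO\cap\fl$. This proves \eqref{=res}.

Now let $\fp$ be $\theta$-stable, and let $i:\cB_L\to\cB$ be the inclusion. The
cocharacter $\gamma$ lies in the image of $K^\circ$. So $M$ is locally constant
along its orbits, and these contract $\bar\fu\times\cB_L$ to $\cB_L$. Choose a
Hermitian norm on $\bar\fu$ for which the weight spaces of $\gamma$ are
orthogonal. For a real function $\phi$ on $\cB_L$ vanishing at a point $\fb'$,
put $\Phi=\phi+|u|^2$. The fibers of $\{\Phi<0\}$ over $\{\phi<0\}$ are balls.
The contraction lemma \cite[\S3.7]{KS90} therefore gives
\begin{equation}\label{=morse}
(R\Gamma_{\{\Phi\ge0\}}M)_{\fb'}\cong(R\Gamma_{\{\phi\ge0\}}i^*M)_{\fb'}.
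\end{equation}
Hence $SS(i^*M)\subset SS(M)\cap T^*\cB_L$. The same inclusion holds for every
simple constituent $N$ of a perverse cohomology sheaf of $i^*M$. As before,
$p\in SS(N)$ implies $\cO(N)=\cO_L$.

Near $p$, the set of $\gamma$-fixed points in $\Lambda$ is $\Lambda_L$. The
weights of $\gamma$ on $\bar\fu$ and on $\bar\fu^*$ have opposite signs, so
\[
T_p\Lambda=T_p\Lambda_L\oplus D\oplus D^\perp
\]
for some subspace $D\subset\bar\fu$. Choose $\phi$ so that the graph of $d\phi$
meets $\Lambda_L$ transversally at $p$. The form $|u|^2$ is nondegenerate on $D$,
so the graph of $d\Phi$ meets $\Lambda$ transversally at $p$.

We now use the following standard fact \cite[\S7.5, \S9.4, \S10.3]{KS90}. For a
transversal test function, the Morse group of a perverse sheaf lies in a single
degree, determined by the Lagrangian and the function. Its dimension is the
multiplicity in the characteristic cycle.

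For $\fb'=\fb$, the left side of \eqref{=morse} is thus $\C^m$, placed in one
degree. The cohomology groups of the right side are the Morse groups of the
perverse cohomology sheaves of $i^*M$. So all constituents $N$ with $p\in SS(N)$
occur in the same perverse degree. They cannot cancel in $\res M$, and comparing
dimensions gives \eqref{=res}. \qed

\subsection{Proof of Lemma \ref{lem:ind}}\label{sub:ind}
Let $\nu$ be the central element of $\fl$ that corresponds to the sum of the
roots of $\fu$. By \S\ref{sub:cc}, the formula of the lemma follows from the
identity
\begin{equation}\label{=hom}
[c_x(\ind\rho)]=\sum_{v\in F^\iota}[c_{x_v}(\rho)]\quad\text{in }H_*(\cB).
\end{equation}

Take an orbit $Q^\vee$ lying over $\fp^\vee$, and an automorphism of $\g$ that
acts on a Cartan subalgebra of $\fl$ by $-\theta^t_{Q^\vee}$. It is inner to
$\theta$ and preserves $\fl$. It also preserves $\cO_L$. Indeed $\cO^\vee_L$ is
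$\theta$-stable, duality commutes with diagram automorphisms, and the opposition
involution fixes every nilpotent orbit. The automorphism fixes $\nu$ if we use
$\theta$-stable parabolics in $\g$, and negates $\nu$ if we use $\theta$-split
ones.

\emph{The $\theta$-stable case.} By the preceding remark, $\iota\fp=\theta\fp$ is
an involution of $F$. For $\fp\in F^\iota$ let $x_\fp$ be the $K_L$-orbit of
$\bar e$. The map $\ind$ is a smooth pullback followed by a closed direct image.
So $CC(\ind\rho)$ consists of the pairs $(\fb,w)$ with $w\in[\fb,\fb]\cap\fs$,
such that $\fb$ lies in a parabolic $\fp$ in the $K$-orbit belonging to $\rho$,
and $(\fb,\bar w)\in CC(\rho)$. The multiplicities are unchanged. Hence
$\ind\rho\in\cK_{\le\cO}$ and
$c_x(\ind\rho)=\sum_{\fp\in F^\iota}j_\fp c_{x_\fp}(\rho)$.

\emph{The $\theta$-split case.} Let $S=e+\g^f$ be the Slodowy slice, and put
\[
Z=\{(\fp,v,s):\ s\in\C,\ v\in S\cap(s\nu+\overline{\cO_L}+\fu)\}.
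\]
Here $\fp$ runs over the parabolics of type $J$, and $s\nu+\overline{\cO_L}+\fu$
denotes the corresponding subset of $\fp$. Orbits meeting $S$ have dimension at
least $\dim\cO$, so only the open orbit $\cO_L$ contributes. Since $S$ is
transversal to all orbits, $Z\to\C$ is \'etale. Its fiber over $0$ is $F$. The
Kazhdan action $v\mapsto a^2\Ad(a^{-h})v$ of $\C^\times$ lifts to $Z$ and
contracts it to this fiber. So we have an $R$-equivariant isomorphism
\begin{equation}\label{=Z}
Z\cong F\times\C .
\end{equation}
For $s=1$ the semisimple part of $v$ determines $\fp$. We may therefore identify
$F$ with $S\cap G(\nu+\cO_L)$, and we put $\iota=-\theta$. A fixed point has
Jordan decomposition $v=\nu_\fp+\bar e$ with both terms in $\fs$. So $\fp$ is
$\theta$-split, and $\bar e$ defines a real form $x_v$ of $\cO_L$.

The pairing of $\bigwedge^{top}\fu$ with $\bigwedge^{top}\theta\fu$ defines a
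$K$-invariant section $\varphi$ of a line bundle on $\cB$, which is nonzero
exactly on $\cB_J$. Then $d\log\varphi$ is a section of a twisted cotangent
bundle over $\cB_J$. After rescaling, its moment image at a point over $\fp$ lies
in $(\nu_\fp+\fu)\cap\fs=\{\nu_\fp\}$. By Ginzburg's theorem on open embeddings
\cite[Theorem 3.2]{Gin86}, $CC(\ind\rho)$ is the limit as $s\to0$ of the cycles
\[
\Lambda_s=K\cdot\{(\fb,s\nu_\fp+w):(\fb,w)\in CC(\rho)\}.
\]
In particular $\ind\rho\in\cK_{\le\cO}$. The map $K\times(S\cap\fs)\to\fs$ is
smooth, so the limit commutes with restriction to $S\cap\fs$. The restriction of
$\Lambda_1$ is $\sum_{v\in F^\iota}c_{x_v}(\rho)\times\{v\}$. The restrictions of
the other $\Lambda_s$ are its translates under the Kazhdan action. Their limit is
$c_x(\ind\rho)\times\{e\}$, and \eqref{=hom} follows. \qed

\section{Proof of Theorems \ref{thm:B}, \ref{thm:C}, and the classical case of
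Theorem \ref{thm:A}}\label{sec:class}

\subsection{A bound for all groups}

\begin{lemma}\label{lem:dist}
Let $\g$ be simple. If $\cO$ and $\cO^\vee$ are both distinguished, then $\cO$ is
$G_2(a_1)$, $F_4(a_3)$ or $E_8(a_7)$.
\end{lemma}

\begin{proof}
The dual of the regular orbit is zero, which settles type $A$. In types
$B,C,D$, let the two partitions have $k$ and $k^\vee$ parts. A distinguished
partition with $k$ parts has largest part at least $2k-1$, and its dual has
largest part at most $k+1$. So $2k^\vee-1\le k+1$ and $2k-1\le k^\vee+1$. It
follows that all parts are at most $3$. Then both orbits are regular, which is
impossible. For the exceptional types see \cite[\S13.4]{Car85}.
\end{proof}

We call a special orbit \emph{ordinary} if it is not anomalous and none of its
simple factors is one of these three orbits. If $\cO$ is ordinary, then so are
$\cO^\vee$ and every orbit $\cO_L$ arising in section \ref{sec:red}. Indeed, a
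factor $G_2$, $F_4$ or $E_8$ of $L$ is a factor of $G$, and the anomalous orbit
of $E_7$ saturates to an anomalous orbit of $E_8$.

\begin{thm}\label{thm:bound}
For any pair of dual systems and any ordinary $\cO$, we have
\[
\tau(x,y)\le1\qquad\text{and}\qquad n(x,y)\le\min(\kappa(x),\kappa(y)).
\]
\end{thm}

\begin{proof}
We prove the first inequality by induction on the rank. If $\g=0$, then (D1) says
that exactly one $\pi$ lies over $(x,y)$, and $\tau(x,y)=1$. Otherwise one of
$\cO,\cO^\vee$ is not distinguished, by Lemma \ref{lem:dist}. Since $\tau$ is
symmetric, we may assume that it is $\cO^\vee$. Now apply Proposition
\ref{prop:red}(b). The second inequality follows from Lemma \ref{lem:t}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Here $\cO$ is ordinary and $\bar A(e)=1$, so $n(x,y)\le1$. We prove that
$n(x,y)\ge1$ for all pairs of dual systems, by induction on the rank. The case
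$\g=0$ is (D1). Otherwise we may assume that $\cO^\vee$ is not distinguished. By
Lemma \ref{lem:deg}(a), $F$ is a single point, necessarily fixed by $\iota$, and
$|\cF(\cO_L)|=1$. The claim follows from Proposition \ref{prop:red}(a).

Let $\cC$ be the unique cell over $(x,y)$. By Lemma \ref{lem:cell} we have
$V_\cC\cong\sigma_\cO$, and exactly one member of $\cC$ has annihilator $I$.
\end{proof}

\begin{lemma}\label{lem:class}
Let $G$ be classical. If some cell lies over $(x,y)$, then $\kappa(x)=1$ or
$\kappa(y)=1$.
\end{lemma}

\begin{proof}
In type $A$ we have $A(e)=1$. Suppose that on one side the group is $SO_n$ and
$K=S(O_p\times O_q)$. The components of the centralizer of $e$ come from
$S(\prod O(m_j))$, where the $m_j$ are the multiplicities of the odd parts. The
group $K^e$ contains a subgroup $S(\prod O(p_j)\times O(q_j))$ with
$p_j+q_j=m_j$, which meets every component. So $\kappa=1$ on that side.

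In the only remaining case both real forms are $SO^*(2n)$. The partition of
$\cO^\vee$ is then $(a_1,a_1,\dots,a_r,a_r)$, and the real reductive centralizer
is a product of groups $O^*(2m)$ and $Sp(p,q)$ \cite[\S9.3]{CM93}. So $\theta$
fixes a maximal torus of $R^\vee$ pointwise. A general cocharacter of this torus
gives $L^\vee=\prod GL_{a_i}$, with $\theta$ acting trivially on the center.

By Proposition \ref{prop:red}(a) and (D1), $SO^*(2n)$ has a real Levi subgroup
with complexification $\prod GL_{a_i}$ and with split center. The weight spaces
of a split torus in $\C^{2n}=\mathbb H^n$ are quaternionic, so every $a_i$ is
even. Thus $\cO^\vee$ is very even. Its family has one element, and
$\kappa(y)=1$.
\end{proof}

Special orbits of classical groups are ordinary. So Theorem \ref{thm:A} for these
groups follows from Theorem \ref{thm:bound} and Lemma \ref{lem:class}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
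Let $\cC$ be the cell of $\pi$. Take $x,x'\in\AV(\pi)$ and $y\in\AV(\pi^\vee)$.
Since $\sigma_\cO$ occurs once in $V_\cC$, we have $\bar c_{x'}=q\,\bar c_x$ on
$V_\cC$ for some $q>0$. The only cell over $(x,y)$ or over $(x',y)$ is $\cC$, so
$\tau(x',y)=q\,\tau(x,y)$. For each of the two pairs one of the indices $\kappa$
equals $1$. By Lemma \ref{lem:t}, both values of $\tau$ are positive integers. By
Theorem \ref{thm:bound} both equal $1$. Hence $q=1$, and the two multiplicities
agree by \S\ref{sub:cc}.
\end{proof}

\section{The case of exceptional groups}\label{sec:exc}

Let $G$ be simple of exceptional type. All data on centralizers, families and
Springer representations are taken from \cite[Chapter 13]{Car85}. By Theorem
\ref{thm:B} we may assume that $|\cF(\cO)|>1$. After possibly exchanging the two
sides, $\cO$ appears in the following list.
\[
\begin{array}{|c|l|c|}\hline
 &\multicolumn{1}{c|}{\cO}&\bar A(e)\\\hline
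\text{I}&F_4(a_1);\ \ E_6(a_3)\text{ in }E_6;\ \ E_7(a_3)\text{ in }E_7;\ \
 E_8(a_3),E_8(a_4),E_8(a_5),E_8(b_6)&S_2\\
\text{II}&E_6(a_3)\text{ in }E_7;\ \ E_6(a_3),E_7(a_3),E_6(a_1)\text{ in }E_8&S_2\\
\text{III}&A_2+A_1,\ A_4,\ A_4+A_1\text{ in }E_7;\ \
 A_4+2A_1,\ A_4+A_1\text{ in }E_8&S_2\\
\text{IV}&D_4(a_1)\text{ in }E_6;\ \ E_7(a_5)\text{ in }E_7;\ \
 E_8(b_5),E_8(a_6)&S_3\\
\text{V}&G_2(a_1),\ F_4(a_3),\ E_8(a_7)&S_3,S_4,S_5\\\hline
\end{array}
\]
In rows III and IV the Springer correspondence shows that
$H(e)\cong H(e^\vee)\otimes\sgn$, as needed in Lemma \ref{lem:deg}(b).

If $\theta$ is inner, write $\theta=\Ad\xi$ with $\xi$ in the simply connected
group $G_{sc}$, and put $\xi'=\xi\exp(\pi ih/2)$. This element centralizes the
triple, and $\theta$ acts on $R$ as conjugation by $\xi'$. An element of $G_{sc}$
that centralizes both the triple and $\xi'$ lies in the connected group
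$G_{sc}^\theta$, so its image in $A(e)$ lies in $A_x$. This applies in particular
to $\xi'$. If $e$ is even, then $\xi'^2$ is central.

Outer involutions occur only in type $E_6$. There $G_{ad}^\theta$ is connected, so
$A_x$ is the image of $R^\theta$.

\subsection{Rows I and II}
These orbits are ordinary, so it suffices to show that $\kappa(x)=1$.

Let $e$ be distinguished, with $A(e)=S_2$ or $S_3$. If $\theta$ is inner, then
$\xi'$ is either central or maps to a transposition. If $\theta$ is outer, then
$R=S_2$. In all cases
\begin{equation}\label{=Ax}
A_x=A(e)^\theta .
\end{equation}
This group surjects onto $S_2$, which settles row I.

In row II we have $A(e)=S_2$, so we may assume that $\xi'$ maps into $R^\circ$. In
the first three cases $R^\circ$ has type $A_1$, $G_2$, $A_1$ and has no outer
automorphisms. So some element of the other component of $R$ centralizes
$R^\circ$, and its lifts commute with $\xi'$. In the last case $R^\circ$ has type
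$A_2$ and $\xi'^2=1$. A group of type $A_2$ has one class of involutions, so the
centralizer of $\xi'$ again meets both components of $R$.

\subsection{Row III}
In the next table $L^\vee$ is the Levi subgroup in which $e^\vee$ is
distinguished.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
G&\cO&R^\circ&\cO^\vee&L&\cO_L\\\hline
E_7&A_2+A_1&A_3T_1&E_6(a_1)&E_6&A_1\\
E_7&A_4&A_2T_1&D_5(a_1)&D_5&(2^2,1^6)\\
E_7&A_4+A_1&T_2&A_4+A_1&A_4+A_1&0\\
E_8&A_4+2A_1&A_1T_1&D_7(a_2)&D_7&(2^4,1^6)\\
E_8&A_4+A_1&A_2T_1&E_6(a_1)+A_1&E_6+A_1&(A_1,0)\\\hline
\end{array}
\]
In each line $A(e)=A(e^\vee)=S_2$ and $A_{L^\vee}(e^\vee)=1$, so $|F|=2$ by Lemma
\ref{lem:deg}(b). Moreover, the reductive centralizer of $\bar e$ in $[\fl,\fl]$
is semisimple.

\begin{lemma}\label{lem:III}
If some cell lies over $(x,y)$, then $\kappa(x)=1$ or $\kappa(y)=1$.
\end{lemma}

\begin{proof}
Suppose not. Then $\theta$ acts on both $R^\circ$ and $R^{\vee\circ}$ by inner
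automorphisms. Reduce along a general cocharacter of a maximal torus of $R^\vee$
fixed pointwise by $\theta$. This gives the Levi subgroup in the table, and
$\theta$ acts trivially on the center of $\fl^\vee$.

By Proposition \ref{prop:red}(a) there is a point $v\in F^\iota$. We use the
notation of the $\theta$-split case of \S\ref{sub:ind}, and work in $G_{ad}$. The
connected group $R^\circ$ fixes $v$, so it lies in the Levi subgroup $L$ that
centralizes $\nu_\fp$. By (D1), $\theta$ inverts the characters of $L$. It fixes
those of $R^\circ$. So all characters of $L$ are trivial on $R^\circ$. By
\eqref{=Z} and continuity, there is a parabolic $P$ in the fiber of $Z$ over $0$
all of whose characters are trivial on $R^\circ$.

Since $|F|=2$, the group $P^e$ is the identity component of $G_{ad}^e$. So
characters of $R^\circ$ are the same as $P$-equivariant line bundles on the orbit
$Pe$. This orbit is open in the smooth variety $\cO_L+\fu$, so every such bundle
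extends to $\cO_L+\fu$. The latter is an affine bundle over $\cO_L$, so the
extension comes from a character of $L^{\bar e}$. By the semisimplicity noted
above, some power of this character extends to $L$. Hence $R^\circ$ has no
nontrivial characters, contradicting the table.
\end{proof}

Theorem \ref{thm:bound} now settles the three ordinary lines. In the two anomalous
lines, exchange the sides if necessary so that $\kappa(x)=1$. We claim that there
is a pure cocharacter of $R^\vee$ whose Levi subgroup has no factor $E_7$. Any
pure cocharacter will do, unless $\cO^\vee$ is $A_4+A_1$ in $E_8$. In that case
$R^\vee$ has a $\theta$-stable torus of dimension $3$. One eigenspace of $\theta$
on its Lie algebra has dimension at least $2$, and we take a general cocharacter
in that eigenspace. With this choice $\cO_L$ is ordinary. Proposition
\ref{prop:red}(b) and Theorem \ref{thm:bound} give $\tau(x,y)\le1$, and so
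$n(x,y)\le1$ by Lemma \ref{lem:t}(a).

\subsection{Row IV}
Here $A(e)=A(e^\vee)=S_3$. In $E_7$ and $E_8$ the element $e$ is distinguished,
so \eqref{=Ax} holds.

In $E_6$ the involution is outer on exactly one of the two sides, and we take $x$
on that side. The group $R^\circ$ is the center of a Levi subgroup of type $D_4$.
It is a torus of dimension $2$, on which $A(e)$ acts as the relative Weyl group,
of type $A_2$. An outer $\theta$ differs from a Chevalley involution by an inner
automorphism, so it acts on this torus by $-a$ for some $a\in S_3$. Thus $\theta$
either inverts $R^\circ$ or exchanges two factors $\C^\times$. In both cases
$H^1(\langle\theta\rangle,R^\circ)$ is trivial, and \eqref{=Ax} holds again.

If $\theta$ acts trivially on $A(e)$, then $\kappa(x)=1$ and Theorem
\ref{thm:bound} applies. Otherwise $\kappa(x)=3$, and by Lemma \ref{lem:t}(a) it
suffices to show that $\tau(x,y)\le1/3$.

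We choose a pure cocharacter for which all simple factors of $L$ are of classical
type. In $E_6$ this is automatic. In the other three cases $\cO^\vee$ is
$D_4(a_1)$, $D_4(a_1)$, $D_4(a_1)+A_1$, and $R^{\vee\circ}$ has type $3A_1$,
$D_4$, $3A_1$. The fixed subgroup of $\theta$ has rank at least $2$, $3$, $2$
respectively. A general cocharacter of its maximal torus gives a Levi subgroup of
semisimple rank at most $5$, $5$, $6$. In the last case it contains a Levi
subgroup of type $D_4+A_1$, so it is not of type $E_6$.

Now $A_{L^\vee}(e^\vee)$ is a $2$-group, so $|F|\ge3$ by Lemma \ref{lem:deg}(b).
Suppose that $\iota$ fixes $v$. The stabilizer $A'$ of $v$ in $S_3$ has order at
most $2$. A point $av$ is fixed exactly when $a^{-1}\theta(a)\in A'$. Since
$a^{-1}\theta(a)$ is an even permutation, this forces $\theta(a)=a$. Only two of
the six elements $a$ satisfy this condition, so $|F^\iota|\le|F|/3$. Proposition
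\ref{prop:red}(b) and Theorem \ref{thm:bound} give $\tau(x,y)\le1/3$.

\subsection{Row V}
Here $G$ has trivial center and $K$ is connected. The orbit $\cO$ is even. Let $J$
be the type of its Jacobson--Morozov parabolic. The dual Levi subgroup $L^\vee$
has type $A_1$, $A_2+\tilde A_1$ or $A_4+A_3$ respectively. We need two published
facts.
\begin{enumerate}[(i)]
\item The real forms of $\cO^\vee$ occur only in the split group. There the orbit
of a principal nilpotent element of $\fl^\vee$ has a unique real form, and it lies
in the closure of every real form of $\cO^\vee$ \cite{Dok00,Dok03}.
\item Let $M$ be a Harish-Chandra module of a quasi-split group, and let $\psi$ be
a unitary character of a maximal unipotent subgroup $N$. If $\psi$ lies in the
wave front set of $M$, then $\operatorname{Hom}_{\mathfrak n}(M,\psi)\ne0$
\cite[Theorem B]{GS15}.
\end{enumerate}

\begin{prop}\label{prop:V}
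Let $\cO$ be $G_2(a_1)$, $F_4(a_3)$ or $E_8(a_7)$, and let $\cC$ be a cell with
orbit $\cO$. Then $\AV(\cC)$ has one element, and this element determines $\cC$.
\end{prop}

\begin{proof}
Take $M\in\cC^\vee$. Let $\fp^\vee=\fl^\vee+\fu^\vee$ be the real parabolic of
type $J$ in the split form of $G^\vee$. Let $\psi$ be a unitary character of $N$
that is trivial on $\fu^\vee$ and non-degenerate for $L^\vee$. By (i) and
\cite{SV00}, $\psi$ lies in the wave front set of $M$. By (ii) and \cite{Kos78},
$M/\fu^\vee M$ has a large constituent $Y$.

Let $E$ be an irreducible finite-dimensional representation for which
$E/\fu^\vee E$ is a character $\chi$ of $L^\vee$. Then $Y\otimes\chi$ is a
subquotient of the $\fu^\vee$-coinvariants of $M\otimes E$. So it is a subquotient
of $M'/\fu^\vee M'$ for some constituent $M'$ of $M\otimes E$. Take the highest
weight of $E$ to be large on the simple coroots outside $J$. Then the
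infinitesimal character of $Y\otimes\chi$ is regular, and is in the dominant
position used to localize $M'$. The corresponding component of $M'/\fu^\vee M'$ is
the space of sections of the restriction of that localization to $\cB_L^\vee$.
After translating $M'$ back to the trivial infinitesimal character, we conclude
that $\res M'=\rho^\vee$ is large. By construction $M'$ can be reached from $M$ in
the $W$-graph, so $\cO(M')\le\cO^\vee$.

Now apply Lemma \ref{lem:levi}, whose proof uses only the type $J$. The dual of
$M'$ is $\ind\rho$, where $\cO(\rho)=0$ and $\rho$ belongs to a $\theta$-stable
parabolic $\fp=\fl+\fu$ of type $J$. The group $K_L$ is the centralizer of a torus
in $K$, hence is connected. So $\rho$ is the constant sheaf, and $\ind\rho$
depends only on the $K$-orbit of $\fp$. Its associated variety is the irreducible
set $K(\fu\cap\fs)\subset\overline\cO$.

Duality reverses the order on special orbits, so $\cO(M')\ge\cO^\vee$. Hence
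$\cO(M')=\cO^\vee$. Lemma \ref{lem:cell}(d) now gives $M'\in\cC^\vee$, and so
$\ind\rho\in\cC$. Thus $\AV(\cC)$ consists of a single real form $x$, and $x$
meets $\fu$. An element of $\cO$ lies in the nilradical of exactly one parabolic
of type $J$. So $x$ determines the $K$-orbit of $\fp$, and therefore $\cC$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\end{document}
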